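\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,fullpage}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\pE}{\widetilde{\mathbb{E}}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\kl}{\mathrm{kl}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}

\title{Certificates for Independence Number in Semirandom Hypergraphs\\ under Adversarial Deletions}
\author{Claude}
\date{Autonomous unpublished manuscript}

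\begin{document}
\maketitle

\begin{abstract}
Kothari, Louis, Paul and Raghavendra \cite{KLPR26} showed that Sum-of-Squares (SoS) certifies a bound of about $\sqrt n/p^{1/\ell}$ on the independence number of a random $\ell$-uniform hypergraph, even after an adversary adds edges. For small $p$ their bound loses logarithmic factors.

We certify $O(\sqrt n/p^{1/\ell})$ for every $\ell$ and every $p$, against an adversary who may also \emph{delete} edges. Let $k\ge C\sqrt n/p^{1/\ell}$ and $\delta\le 0.99$. The adversary sees the hypergraph and may change it in any way that removes at most a $\delta$ fraction of the original edges inside each set of $k$ vertices. We show that SoS of degree
\[
O\left(1+\frac{\log(n/k)}{\log(1/\delta)}\right)
\]
then rules out independent sets of size $k$. This takes polynomial time for $\delta=n^{-\Omega(1)}$, and quasi-polynomial time when $99\%$ of the edges in every $k$-set may be deleted.

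We also prove that this degree is optimal. At a small constant multiple of $\log(n/k)/\log(1/\delta)$, the adversary can prevent SoS from certifying even the bound $n^{1-\eps}k^{\eps}$.
\end{abstract}

\section{Introduction}
A set of vertices in a hypergraph $H$ is independent if it contains no edge, and $\alpha(H)$ denotes the largest size of such a set. In the worst case, approximating $\alpha(H)$ within $n^{1-\eps}$ is NP-hard \cite{Has99,Zuc07}. Random inputs are easier. For a random graph with edge probability $p$, the Lov\'asz theta function gives an efficiently computable upper bound of order $\sqrt{n/p}$ \cite{Juh82,FK00}.

For random $\ell$-uniform hypergraphs, certificates were developed in \cite{CGL07,AOW15,GKM22}. The work \cite{KLPR26} improved these to
\[
O\left(\frac{\sqrt n}{p^{1/\ell}}+\frac{(\log n)^{1/\ell}}{p^{2/\ell}}\right)\ \text{ for even }\ell,
\qquad
O\left(\frac{\sqrt n(\log n)^{1/2\ell}}{p^{1/\ell}}+\frac{(\log n)^{3/\ell}}{p^{2/\ell}}\right)\ \text{ for odd }\ell,
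\]
with $O(\sqrt n/p^{1/\ell})$ in the odd case once $p\ge(\log n)^{5/2}/\sqrt n$. Its authors conjecture that $\sqrt n/p^{1/\ell}$ is the computational threshold, and support this with a low-degree lower bound. Their adversary may add edges, which only adds constraints to the relaxation. We strengthen their theorem in three ways.

\begin{enumerate}
\item \textbf{Deletions.} Our adversary may also delete edges, and even most of them. It must only leave a small fraction of the original edges in each set of the size that we want to rule out.
\item \textbf{Optimal Degree.} We determine, up to a constant factor, the SoS degree needed against this adversary.
\item \textbf{No Logarithmic Losses.} Our bound is $O(\sqrt n/p^{1/\ell})$ for both parities and all $p$.
\end{enumerate}

\subsection{Our Models and Results}
The arity $\ell\ge2$ is fixed, and constants may depend on it. We identify a hypergraph on $[n]$ with its edge set and write $e_H(S)$ for the number of edges inside $S$. In the model $\cH_0(n,\ell,p)$, the $\ell$-sets are edges independently with probability $p$.

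\begin{definition}[Semirandom Model with Deletions]
An $\ell$-uniform hypergraph $H'$ is a \emph{$(k,\delta)$-corruption} of $H$ if
\[
e_{H\setminus H'}(S)\le\delta\cdot e_H(S)\qquad\text{for every }S\subseteq[n]\text{ with }|S|=k.
\]
The added edges $H'\setminus H$ are unrestricted. We write
\[
\gamma=1-\delta,\qquad d^\star=\frac{\log(n/k)}{\log(1/\delta)}\qquad(d^\star=0\text{ if }\delta=0).
\]
\end{definition}

The adversary chooses $H'$ after seeing $H\sim\cH_0(n,\ell,p)$, and the algorithm sees only $H'$. The case $\delta=0$ is the semirandom model of \cite{KLPR26}. At $\delta=1$ the adversary can create an independent set of size $k$, so some restriction is necessary. Our restriction is purely combinatorial, and we do not assume that it can be verified efficiently. A certificate must be correct on every input.

\begin{theorem}[Special Case of Theorem~\ref{thm:main}]\label{thm:intro}
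For every $p\in(0,1]$, the following holds with probability at least $1-e^{-n}$ over $H\sim\cH_0(n,\ell,p)$. For all $C\sqrt n/p^{1/\ell}\le k\le n$, all $\delta\le0.99$ and every $(k,\delta)$-corruption $H'$ of $H$, SoS of degree $O(1+d^\star)$ certifies that $\alpha(H')<k$. In particular:
\begin{itemize}
\item \textbf{No deletions.} For $\delta=0$, degree $2\ell$ suffices.
\item \textbf{Polynomial time.} For $\delta\le n^{-\eps}$, the running time is $n^{O(1/\eps)}$.
\item \textbf{Quasi-polynomial time.} For $\delta=0.99$, the running time is $n^{O(\log(en/k))}$.
\end{itemize}
\end{theorem}

\begin{theorem}[Special Case of Theorem~\ref{thm:lower}]\label{thm:introlower}
For every $\eps>0$ there are $c,C>0$ with the following property. Let $C\sqrt n/p^{1/\ell}\le k\le n/C$, $\delta\le0.99$ and $d^\star\ge C$. With high probability, $H$ has a $(k,\delta)$-corruption in which SoS of degree $c\,d^\star$ cannot rule out an independent set of any size up to $n^{1-\eps}k^\eps$.
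\end{theorem}

Thus the certified bound passes from almost trivial to $k$ within a constant-factor window of degrees. For $k\le n^{1-\Omega(1)}$, constant degree suffices exactly when $\delta\le n^{-\Omega(1)}$.

Theorem~\ref{thm:main} is more general in two respects. It allows $\gamma\to0$. It also trades degree for size: over a range of $r$, an extra $O(r)$ in the degree divides the threshold for $k$ by $r^{1/2-1/\ell}$. Together these give the following bound, in which only the surviving density $\gamma p$ appears.

\begin{corollary}\label{cor:surviving}
Let $\ell\ge4$ and $\gamma\ge\max\{k/n,\,n^{-1/(4\ell)}\}$. If $k\ge C\sqrt n/(\gamma p)^{1/\ell}$, then with probability at least $1-e^{-n}$, SoS of degree $O(\gamma^{-1}\log(en/k))$ certifies $\alpha(H')<k$ for every $(k,1-\gamma)$-corruption $H'$.
\end{corollary}

\begin{remark}
What we prove optimal is the degree. The evidence that $\sqrt n/p^{1/\ell}$ is the right scale for $k$ is the low-degree bound of \cite{KLPR26}. For $\ell\le3$, or for $\gamma$ below the range of Corollary~\ref{cor:surviving}, we obtain $k\ge C\sqrt n/(\gamma^2p)^{1/\ell}$ at degree $O(1+d^\star)$. We do not know whether $\gamma^2$ can be replaced by $\gamma$ there.
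\end{remark}

\subsection{Motivation and Related Works}
\paragraph{Semirandom Models.}
Monotone adversaries go back to \cite{BS95}, and \cite{FK00} showed that semidefinite programs withstand them. The recent work \cite{AMX26} lets an adversary replace a fraction of the constraints of a random CSP. A global budget of this kind has to be tiny in our problem, since deleting about a $(k/n)^\ell$ fraction of the edges can empty a $k$-set. A budget for each $k$-set allows a $\delta$ fraction of all edges to be deleted.

\paragraph{Refutation without Logarithmic Losses.}
Log-free strong refutation of random XOR of odd arity is due to \cite{dT23}. Sharp bounds for the Kikuchi matrices of \cite{WEM19} were proved in \cite{KX25} for dense tensors, and by Schmidhuber and Hastings \cite{SH26} for sparse XOR. Our trace estimates adapt the argument of \cite{SH26}, including its parity count and the degree normalization of \cite{HKM23}. Those certificates concern the whole cube, whereas we need a bound that scales with $k$, so we give full proofs. The Rademacher complexity of pseudo-moments was studied in \cite{BM16}.

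\paragraph{Conditioning.}
We use global correlation rounding \cite{BRS11,RT12,MR17}, in the form of an entropic de Finetti argument \cite{BH13}. The work \cite{CdX26} applies this technique to refute random CSPs without literals over a fixed domain, which corresponds to $k=\Theta(n)$. Our case $p=1$ is closely related to the quasi-polynomial additive approximations for densest $k$-subgraph and its hypergraph version \cite{Bar15,BCCF26}. Their additive error $\eps k^\ell$ is too large when $p$ is small.

\paragraph{Lower Bounds.}
Quasi-polynomial hardness of densest $k$-subgraph with perfect completeness is known under ETH and under planted clique assumptions \cite{BKRW17,Man17,MRS21}. Our unconditional SoS lower bound applies the biclique counting of \cite{Man17} to a randomized product of FGLSS graphs \cite{FGL+96}, built on the integrality gaps of \cite{Tul09}.

\section{Technical Overview}
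The certificates of \cite{KLPR26} bound the norm of a matrix built from the centered adjacency tensor. Structured deletions can make that norm very large. We therefore apply spectral bounds only to the original hypergraph $H$, and only in the analysis.

Let $\pE$ be a pseudo-expectation over independent $k$-sets of $H'$. For an $\ell$-set $e$, compare the moment $M_e=\pE\prod_{v\in e}x_v$ with the product of marginals $\mu^e=\prod_{v\in e}\pE x_v$.

\paragraph{The Complete Hypergraph.}
Suppose first that $p=1$. Then $M$ is supported on the deleted edges. The weights $\mu^e$ behave like those of an actual $k$-set, so only about a $\delta$ fraction of their mass lies there. Hence the relative entropy between $M$ and $(\mu^e)$ is at least about $\log(1/\delta)$. On the other hand, a random element of the pseudo-set has entropy between $\log k$ and $\log n$. Conditioning on $O(m)$ such elements brings the relative entropy down to $O(\log(n/k)/m)$. This is a contradiction once $m\gg d^\star$.

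\paragraph{Passing to a Sparse Hypergraph.}
Conditioning makes $M_e$ close to $\mu^e$ on average over all $\ell$-sets. For small $p$, the edges of $H$ might all be exceptions. Comparing the two sums over $H$ is not enough, because the adversary picks an arbitrary subset of $H$. We need to control the nonlinear quantities $(M_e-\lambda\mu^e)_+$ and $(\lambda\mu^e-M_e)_+$. By the contraction principle, these are sampled accurately by $H$, for all pseudo-expectations at once, provided that pseudo-moments correlate poorly with random signs on $H$. We prove this last statement by the trace method.

\paragraph{The Lower Bound.}
We label vertices by partial assignments to a CSP that fools SoS, and delete the edges whose labels are pairwise consistent. The pseudo-solution of the CSP gives a large pseudo-independent set. Every actual $k$-set still contains many inconsistent pairs.

\section{Technical Preliminaries}
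Logarithms are natural, $n$ is large, and $\lesssim$ and $\asymp$ hide constants depending on $\ell$. We write $x^T=\prod_{v\in T}x_v$, $X=\sum_vx_v$ and $e_H(x)=\sum_{e\in H}x^e$.

\subsection{Sum-of-Squares Preliminaries}
\begin{definition}[Pseudo-expectation over $k$-Sets]
$\cS(k,d)$ is the set of linear functionals $\pE$ on polynomials of degree at most $d$ such that $\pE1=1$, $\pE f^2\ge0$ whenever $\deg f\le d/2$, and $\pE$ vanishes on multiples of $x_v^2-x_v$ and of $X-k$.
\end{definition}

We have $0\le\pE x^T\le1$ for $|T|\le d/2$, since $x^T$ and $1-x^T$ equal their squares modulo the axioms. By induction on $s$, the axioms also give, in degree $s$,
\begin{equation}\label{eq:count}
\sum_{S\supseteq I,\ |S|=s}x^S=\binom{k-|I|}{s-|I|}x^I .
\end{equation}

Our certificate is the minimum of $\pE\,e_{H'}(x)$ over $\cS(k,d)$. If it is positive, then $\alpha(H')<k$. This semidefinite program can be solved to additive error $1/4$ in time $n^{O(d)}$ \cite{FKP19,RW17}, and in our theorems its value exceeds $1$. We impose $X=k$ as a constraint, whereas \cite{KLPR26} maximize $X$.

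\subsection{Suprema of Random Sums}
A \emph{$p$-sparse sign} equals $\pm1$ with probability $p/2$ each, and $0$ otherwise.

\begin{fact}[\cite{LT91,Mas00}]\label{fact:sup}
Let $Y_e$ be independent $\mathrm{Ber}(p)$ variables, let $\xi_e$ be independent $p$-sparse signs, and let $\Phi$ be a bounded set of vectors. Put $Z=\sup_{\phi\in\Phi}|\sum_e(Y_e-p)\phi_e|$ and $R(\Phi)=\E\sup_{\phi\in\Phi}|\sum_e\xi_e\phi_e|$.
\begin{enumerate}
\item (Symmetrization) $\E Z\le2R(\Phi)$.
\item (Contraction) Replacing every coordinate $\phi_e$ by $(\phi_e)_+$ multiplies $R(\Phi)$ by at most $2$.
\item (Talagrand's inequality) If $\|\phi\|_\infty\le1$ and $p\|\phi\|_2^2\le\sigma^2$ on $\Phi$, then $Z\le2\E Z+O(\sigma\sqrt t+t)$ with probability at least $1-e^{-t}$.
\end{enumerate}
\end{fact}

\begin{fact}[Decoupling]\label{fact:dec}
Let $\xi_\omega$ be independent with mean zero, and let $\xi'$ be an independent copy of $\xi$. For any seminorm and any vectors $c_{\omega\omega'}$,
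\[
\E\Big\|\sum_{\omega\ne\omega'}\xi_\omega\xi_{\omega'}c_{\omega\omega'}\Big\|\le4\,\E\Big\|\sum_{\omega,\omega'}\xi_\omega\xi'_{\omega'}c_{\omega\omega'}\Big\|.
\]
\end{fact}
\begin{proof}
The left sum is four times the average, over a uniformly random index set $\Omega$, of its part with $\omega\in\Omega$ and $\omega'\notin\Omega$. In that part we may replace $\xi_{\omega'}$ by $\xi'_{\omega'}$. It is then a conditional expectation of the right sum, and Jensen's inequality applies.
\end{proof}

\subsection{Normalized Matrices and Random Walks}\label{sec:walk}
Consider a finite set of \emph{states} and a family of independent $p$-sparse signs, called \emph{entries}. We are given a collection of \emph{moves} between states. Each move uses a set of entries, and its reversal is a move using the same entries. A move is \emph{present} if its entries are nonzero.

Let $K_{aa'}$ be the sum, over moves from $a$ to $a'$, of the product of their entries. Let $\deg(a)$ be the number of present moves from $a$, and suppose that $\E\deg(a)=\Delta$ for all $a$. Following \cite{HKM23}, put
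\[
\Gamma=\mathrm{diag}(\deg(a)+\Delta),\qquad W=\Gamma^{-1/2}K\Gamma^{-1/2}.
\]
The associated \emph{walk} takes each present move from $a$ with probability $1/\Gamma_{aa}$, and otherwise dies. Probabilities below are over both the entries and the walk.

\begin{lemma}\label{lem:walk}
\begin{enumerate}
\item $\E\Tr W^{2h}$ is the sum, over starting states, of the probability that the walk makes $2h$ steps in which every entry is used an even number of times.
\item Given the moves made so far, a specified move with $u$ previously unused entries comes next with probability at most $p^u/\Delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
For the first part, expand $\Tr(\Gamma^{-1}K)^{2h}$ and average over the signs, on which $\Gamma$ does not depend. This gives the stated sum restricted to closed walks. In our applications, a walk using every entry an even number of times is automatically closed.

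For the second part, the probability of the history is $\E G$, where $G$ is the indicator that its entries are nonzero times a product of factors $1/\Gamma_{aa}$. Making an unused entry nonzero cannot increase $G$. The extended history therefore has probability at most $\Delta^{-1}p^u\,\E G$.
\end{proof}

An entry is \emph{open} if it has so far been used an odd number of times. Using an open entry \emph{closes} it. In the walks of Lemma~\ref{lem:walk}(1), which we call \emph{even}, exactly half of all uses are closings.

\section{Sum-of-Squares Certificates under Deletions}
Let $N_r=r(n/r)^{\ell/2}$. Call a pair of positive integers $(k,r)$ \emph{admissible} if
\[
r\le\min\{n/k,\ n^{1/(4\ell)}\}\qquad\text{and}\qquad pk^\ell\ge N_r .
\]
For such pairs $N_r\ge n$, $r\le n^{1/8}$ and $k\ge n^{7/16}$. We write $B=p\binom k\ell$.

\begin{theorem}\label{thm:main}
For every $\ell\ge2$ there is a $C$ such that, for $n\ge C$ and $p\in(0,1]$, the following holds with probability at least $1-e^{-n}$ over $H\sim\cH_0(n,\ell,p)$. Let $(k,r)$ be admissible and let $\delta=1-\gamma\in[0,1)$ satisfy
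\[
\gamma^2pk^\ell\ge C N_r .
\]
Then for every $(k,\delta)$-corruption $H'$ of $H$, every $d\ge C(r+d^\star)$ and every $\pE\in\cS(k,d)$,
\[
\pE\,e_{H'}(x)\ge\gamma B/20 .
\]
If $\delta=0$, then $d=2\ell r$ suffices.
\end{theorem}

Theorem~\ref{thm:intro} is the case $r=1$. For Corollary~\ref{cor:surviving}, take $r=\lfloor1/\gamma\rfloor$. Then $N_r\le n^{\ell/2}/r\le2\gamma n^{\ell/2}$ for $\ell\ge4$, and $d^\star\le\gamma^{-1}\log(n/k)$.

The spectral input is the next proposition, proved in Sections~\ref{sec:even} and~\ref{sec:odd}. Let $\|f\|_*$ denote the supremum of $|\pE f|$ over $\pE\in\cS(k,2\ell r)$.

\begin{proposition}\label{prop:rad}
If $(k,r)$ is admissible and $\xi_e$, $e\in\binom{[n]}\ell$, are independent $p$-sparse signs, then
\[
\E\Big\|\sum_e\xi_ex^e\Big\|_*\lesssim\sqrt{pk^\ell N_r}.
\]
\end{proposition}

\subsection{Transfer from the Complete Hypergraph}
For $\pE\in\cS(k,2\ell r)$, put $M_e=\pE x^e$, $\mu_v=\pE x_v$ and $\mu^e=\prod_{v\in e}\mu_v$. By \eqref{eq:count}, $\sum_eM_e=\binom k\ell$. The vector $\mu$ lies in $[0,1]^n$ and has sum $k$, so it is a convex combination of indicators of $k$-sets. Drawing $S_1,\dots,S_\ell$ independently from this combination, we get, for $e=\{v_1<\dots<v_\ell\}$,
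\begin{equation}\label{eq:boxes}
\mu^e=\Pr[v_1\in S_1,\dots,v_\ell\in S_\ell].
\end{equation}

\begin{lemma}\label{lem:transfer}
With probability at least $1-e^{-n}$, the following holds for all admissible $(k,r)$, all $\pE\in\cS(k,2\ell r)$ and all $0\le\lambda\le(n/k)^{1/4}$. If $\phi$ is one of the three vectors $(M_e)_e$, $((M_e-\lambda\mu^e)_+)_e$ and $((\mu^e/2-M_e)_+)_e$, then
\[
\Big|\sum_{e\in H}\phi_e-p\sum_e\phi_e\Big|\lesssim\sqrt{pk^\ell N_r}.
\]
\end{lemma}
\begin{proof}
Fix $(k,r)$ and let $u=k\log(en/k)$. By \eqref{eq:boxes}, the vectors $(\mu^e)_e$ lie in the convex hull of at most $e^{\ell u}$ zero-one vectors, each with at most $k^\ell$ ones. Bernstein's inequality and a union bound give
\[
\E\sup_\mu\Big|\sum_e\xi_e\mu^e\Big|\lesssim\sqrt{pk^\ell u}+u .
\]
We have $(n/k)^{1/2}u\le2n$ and $n\le N_r\le pk^\ell$. So this bound is still $O(\sqrt{pk^\ell N_r})$ after multiplication by $(n/k)^{1/4}$.

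Let $\Phi$ be the set of all vectors $\phi$ in the statement. Proposition~\ref{prop:rad} and contraction now give $R(\Phi)\lesssim\sqrt{pk^\ell N_r}$. Every $\phi\in\Phi$ has entries in $[0,1]$ with sum at most $k^\ell$. Apply symmetrization and Talagrand's inequality with $\sigma^2=pk^\ell$ and $t=2n$, and take a union bound over the at most $n^2$ pairs $(k,r)$.
\end{proof}

\subsection{Conditioning on Random Vertices}
Let $\kl(a,b)=a\log(a/b)-a+b\ge0$, and define
\[
\cD(\pE)=\binom k\ell^{-1}\sum_e\kl(M_e,\mu^e).
\]

\begin{lemma}\label{lem:cond}
Let $(k,r)$ be admissible, $m\ge1$ an integer and $d\ge2\ell(m+r)$. On polynomials of degree at most $2\ell r$, every $\pE\in\cS(k,d)$ is an average of functionals $\pE_T\in\cS(k,2\ell r)$ with
\[
\E_T\,\cD(\pE_T)\le\frac{2\ell\log(n/k)}m .
\]
\end{lemma}
\begin{proof}
Give each sequence $(v_1,\dots,v_{\ell m+1})\in[n]^{\ell m+1}$ the probability $\pE[\prod_jx_{v_j}]/k^{\ell m+1}$. This is an exchangeable probability distribution. For $T=(v_1,\dots,v_t)$ with $t\le\ell m$, put $\pE_Tf=\pE[x^Tf]/\pE[x^T]$. Since $x^T=(x^T)^2$ modulo the axioms, $\pE_T\in\cS(k,2\ell r)$. Since $X=k$, the average of $\pE_T$ is $\pE$.

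Let $\eta_t$ be the entropy of $v_{t+1}$ given $v_1,\dots,v_t$. By exchangeability it is nonincreasing in $t$. The conditional probabilities $\pE_T[x_v]/k$ are at most $1/k$, so $\log k\le\eta_t\le\log n$. Hence some $t\in\{0,\ell,\dots,(m-1)\ell\}$ has $\eta_t-\eta_{t+\ell}\le\log(n/k)/m$. Fix this $t$.

Let $P_T$ be the law of $(v_{t+1},\dots,v_{t+\ell})$ given $T$, and let $Q_T$ be the product of its marginals. By the chain rule,
\[
\E_T\sum_{u\in[n]^\ell}\kl(P_T(u),Q_T(u))=\sum_{j=0}^{\ell-1}(\eta_t-\eta_{t+j})\le\frac{\ell\log(n/k)}m .
\]
Each of the $\ell!$ orderings of an $\ell$-set $e$ contributes $k^{-\ell}\kl(M_e,\mu^e)$, with moments taken under $\pE_T$. The other terms are nonnegative, and $k^\ell/\ell!\le2\binom k\ell$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Assume the event of Lemma~\ref{lem:transfer}. For large $C$, its error term is at most $\gamma B/20$. Thus every $\pE\in\cS(k,2\ell r)$ satisfies
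\begin{equation}\label{eq:total}
\Big|\sum_{e\in H}M_e-B\Big|\le B/20 .
\end{equation}
Since $M_e\ge0$, we may assume that $H'\subseteq H$, and \eqref{eq:total} settles the case $\delta=0$. Applied to actual $k$-sets $S$, it gives
\begin{equation}\label{eq:sets}
e_{H'}(S)\ge\gamma B/2,\qquad e_{H\setminus H'}(S)\le2\delta B .
\end{equation}

\begin{claim}\label{claim:frac}
There is an $A=A(\ell)\ge1$ such that every $\mu\in[0,1]^n$ with sum $k$ satisfies $\sum_{e\in H'}\mu^e\ge\gamma B/2$ and $\sum_{e\in H\setminus H'}\mu^e\le A\delta B$.
\end{claim}
\begin{proof}
The first bound is pipage rounding \cite{AS04}. A multilinear polynomial with nonnegative coefficients is concave as mass moves from one coordinate to another. So we can make the coordinates integral one at a time without increasing it, and then apply \eqref{eq:sets}.

By \eqref{eq:boxes}, the second sum is at most $e_{H\setminus H'}(S)$ for some $S$ with $k\le|S|\le\ell k$. Averaging \eqref{eq:sets} over the $k$-subsets of $S$ bounds this by $2\delta B\binom{\ell k}\ell/\binom k\ell$.
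\end{proof}

Set
\[
\lambda=\min\Big\{\frac1{4A\delta},\ \Big(\frac nk\Big)^{1/4}\Big\},
\qquad
\rho=\begin{cases}\gamma/40&\text{if }\log\lambda<2,\\ (\log\lambda)/8&\text{if }\log\lambda\ge2.\end{cases}
\]

\begin{claim}\label{claim:small}
If $\pE\in\cS(k,2\ell r)$ and $\cD(\pE)\le\rho$, then $\sum_{e\in H'}M_e\ge\gamma B/10$.
\end{claim}
\begin{proof}
Suppose that $\log\lambda<2$. For $a\le b/2$ we have $\kl(a,b)\ge\kl(b/2,b)\ge b/8$. Hence $(b/2-a)_+\le4\,\kl(a,b)$ always. Claim~\ref{claim:frac} and Lemma~\ref{lem:transfer} give
\[
\sum_{e\in H'}M_e\ge\frac12\sum_{e\in H'}\mu^e-\sum_{e\in H}(\mu^e/2-M_e)_+\ge\frac{\gamma B}4-4\rho B-\frac{\gamma B}{20}=\frac{\gamma B}{10}.
\]

Suppose that $\log\lambda\ge2$. For $a\ge\lambda b$ we have $\kl(a,b)\ge a(\log\lambda-1)\ge\frac a2\log\lambda$. Hence $(a-\lambda b)_+\le2\,\kl(a,b)/\log\lambda$ always. Now
\[
\sum_{e\in H\setminus H'}M_e\le\lambda\sum_{e\in H\setminus H'}\mu^e+\sum_{e\in H}(M_e-\lambda\mu^e)_+\le\frac B4+\frac B4+\frac B{20}.
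\]
By \eqref{eq:total}, at least $0.4B$ remains on $H'$.
\end{proof}

Apply Lemma~\ref{lem:cond} with $m=1+\lfloor4\ell\log(n/k)/\rho\rfloor$. By Markov's inequality, $\cD(\pE_T)\le\rho$ with probability at least $1/2$. Every $\pE_T$ is nonnegative on $e_{H'}(x)$, so Claim~\ref{claim:small} yields $\pE\,e_{H'}(x)\ge\gamma B/20$.

It remains to check that $m\lesssim1+d^\star$. If $\log\lambda\ge2$, this follows from $\log\lambda\gtrsim\min\{\log(1/\delta),\log(n/k)\}$. Otherwise, let $\delta_0=\exp(-2)/(4A)$. If $\delta>\delta_0$, then $\log(1/\delta)\le\gamma/\delta_0$, and again $m\lesssim1+d^\star$. If $\delta\le\delta_0$, then $\log(n/k)<8$ and $\gamma\ge1/2$, so $m\lesssim1$.\qed

\section{Pseudo-Moment Bounds in Even Arity}\label{sec:even}
\subsection{Kikuchi Matrices over $k$-Sets}
This subsection applies to both parities. Fix an admissible pair $(k,r)$ and set
\[
q=\lfloor\ell/2\rfloor,\quad s=qr,\quad\tau=n/k\ge r,\quad b=p\binom{n-q}q,\quad\Delta_1=p\binom sq\binom{n-s}q\asymp r^qb .
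\]
The hypothesis $pk^\ell\ge N_r$ gives
\begin{equation}\label{eq:b}
b\gtrsim n^{q-\ell/2}\,r^{1-\ell/2}\,\tau^\ell .
\end{equation}

A $2q$-set $U$ is \emph{applicable} at an $s$-set $S$ if $|S\cap U|=q$. Let $A_U$ be the symmetric matrix, indexed by $s$-sets, with a one at $(S,S\triangle U)$ for each such $S$ and zeros elsewhere. Put $z_S=x^S/\binom ks^{1/2}$. By \eqref{eq:count}, the following hold modulo the axioms, in degree $2s$ and for every $q$-set $I$:
\begin{equation}\label{eq:kik}
\sum_Sz_S^2=1,\qquad\sum_{S\supseteq I}z_S^2=\binom sq\frac{x^I}{\binom kq},\qquad z^\top A_Uz=\kappa x^U .
\end{equation}
Here $\kappa=\binom{2q}q\binom{k-2q}{s-q}/\binom ks\asymp(r/k)^q$.

\begin{claim}\label{claim:deg}
Let $D$ be a nonnegative random vector with at most $n^j$ coordinates, each of mean $\bar D$ and variance at most $\sigma^2$. Let $\pi$ range over probability vectors with entries $O(k^{-j})$. Then
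\[
\Big(\E\sup_\pi\langle\pi,D\rangle^2\Big)^{1/2}\lesssim\bar D+\tau^{j/2}\sigma .
\]
\end{claim}
\begin{proof}
We have $\langle\pi,D\rangle\le\bar D+\|\pi\|_2\|D-\bar D\mathbf 1\|_2$ and $\|\pi\|_2^2\lesssim k^{-j}$.
\end{proof}

The next claim is the parity count of \cite{SH26}. Consider a walk on $s$-sets in which each entry carries a $2q$-set $U$, and each step uses an applicable entry to pass from $S$ to $S\triangle U$. The first use of an entry is \emph{fresh} if the $q$ vertices it adds lie in no earlier set of the walk.

\begin{claim}\label{claim:parity}
If at most $\chi$ first uses are not fresh, then at most $2q(\chi+r)$ open entries meet the current set.
\end{claim}
\begin{proof}
Let $F$ be the set of open entries, and let $S_0$ and $S$ be the initial and current sets. Every vertex outside $S_0\cup S$ lies in an even number of members of $F$. The fresh first uses supply at least $q(|F|-\chi)$ distinct vertices outside $S_0$ that are covered by $F$. All but $s$ of them lie outside $S$, and so are covered at least twice. Of the $2q|F|$ incidences, at most $2q\chi+2s$ are left for $S$.
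\end{proof}

In both trace computations we take $h=\lceil r\log n\rceil$. The number of states will be at most $n^{2s}\le e^{\ell h}$. Given $\chi\ge0$, put $\beta=1+\chi/r$. Since $h\le2r\log n$,
\begin{equation}\label{eq:absorb}
\beta^{4h}n^{-\chi/10}\le\big(\beta^4e^{-(\beta-1)/20}\big)^h\le O(1)^h .
\end{equation}

\subsection{Proof of Proposition~\ref{prop:rad} for $\ell=2q$}
Let $K=\sum_U\xi_UA_U$. This is the setting of Section~\ref{sec:walk}, with one entry per move and $\Delta=\Delta_1$.

\begin{lemma}\label{lem:evennorm}
$\E\|W\|^2\lesssim r/\Delta$.
\end{lemma}
\begin{proof}
Label each step of an even walk as a closing, a first use that is not fresh, or neither. Fix one of the at most $3^{2h}$ label sequences. It has $h$ closings and, say, $\chi$ steps of the second kind. We bound the conditional probability of each label by Lemma~\ref{lem:walk}(2).

By Claim~\ref{claim:parity}, a closing has probability $O(\beta r/\Delta)$. The walk visits $O(h)$ vertices, so only an $O(h/n)$ fraction of the $\Delta/p$ applicable entries add a visited vertex. A step of the second kind therefore has probability $O(h/n)\le n^{-1/10}$.

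The sequence thus has probability at most $O(\beta r/\Delta)^hn^{-\chi/10}$, which is $O(r/\Delta)^h$ by \eqref{eq:absorb}. Summing over sequences and starting states gives $\E\Tr W^{2h}\le O(r/\Delta)^h$. Finally, $\E\|W\|^2\le(\E\Tr W^{2h})^{1/h}$.
\end{proof}

Let $D(I)$ count the nonzero entries $\xi_U$ with $U\supseteq I$. It has mean $b$ and variance at most $b$, and $\deg(S)\le\sum_{I\subseteq S}D(I)$. By \eqref{eq:kik},
\[
\pE[z^\top\Gamma z]\le\Delta+\binom sq\langle\pi,D\rangle,\qquad\pi(I)=\pE[x^I]\Big/\binom kq .
\]
By \eqref{eq:b}, $b\gtrsim r^{1-q}\tau^{2q}\ge\tau^q$. Claim~\ref{claim:deg} with $j=q$ then gives $\E\|z^\top\Gamma z\|_*^2\lesssim\Delta^2$. The matrices $\|W\|\Gamma\pm K$ are positive semidefinite, so by \eqref{eq:kik} and Cauchy--Schwarz,
\[
\E\Big\|\sum_U\xi_Ux^U\Big\|_*\le\kappa^{-1}\,\E\big[\|W\|\,\|z^\top\Gamma z\|_*\big]\lesssim(k/r)^q\sqrt{r\Delta}\asymp\sqrt{pk^\ell N_r}.\tag*{\qedsymbol}
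\]

\section{Pseudo-Moment Bounds in Odd Arity}\label{sec:odd}
Let $\ell=2q+1$. For $i\in[n]$ and each $2q$-set $U$, take independent $p$-sparse signs $\xi_{iU}$ and $\xi'_{iU}$. Define
\[
g_i=\sum_U\xi_{iU}x^U,\qquad g_i'=\sum_U\xi'_{iU}x^U,\qquad K=\sum_{i,U,U'}\xi_{iU}\xi'_{iU'}\,A_U\otimes A_{U'} .
\]
In the language of Section~\ref{sec:walk}, a state is a pair of $s$-sets, which we call its two \emph{registers}. A move has a \emph{center} $i$ and uses one applicable entry with that center in each register. Thus $\Delta=n\Delta_1^2$, and \eqref{eq:b} gives $\Delta\gtrsim r\tau^{2\ell}\ge r^3$.

\subsection{Bounding the Norm of the Normalized Matrix}
\begin{lemma}\label{lem:oddnorm}
$\E\|W\|^2\lesssim r/\Delta$.
\end{lemma}
\begin{proof}
Put $\theta=\sqrt{r/\Delta}$, so that $r\theta\lesssim1$. Call a step \emph{generic} if its center has not been used before and both of its uses are fresh. Call it \emph{exceptional} if it uses a new entry but is not generic. Every other step is a \emph{repeat}.

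A center becomes \emph{dirty} when an exceptional step uses it. A used center that is not dirty is \emph{clean}. A clean center has exactly one used entry in each register, and these two have always been used together.

Label each step by its type in the list below and by the number $j\in\{0,1,2\}$ of entries that it closes. Fix one of the $O(1)^h$ label sequences of even walks, and let $\chi$ be its number of exceptional steps. Lemma~\ref{lem:walk}(2) bounds the conditional probability of each label as follows.

\begin{enumerate}
\item \emph{A generic step, or a repeat at a clean center with $j=0$.} We use the bound $1$.
\item \emph{A repeat at a clean center with $j=2$.} The open entry in the first register determines the move. By Claim~\ref{claim:parity}, the probability is $O(\beta r/\Delta)=O(\beta\theta^2)$.
\item \emph{An exceptional step.} If both entries are new, then $j=0$, and the move has an old center or returns a vertex to a register that held it before. This is true of an $O(h/n)$ fraction of the $\Delta/p^2$ moves, so the probability is $O(h/n)$. If just one entry is new, then $j\le1$. There are at most $4h$ choices for the old entry, which fixes the center, and $\Delta_1/p$ choices for the new one. The probability is at most $4h\Delta_1/\Delta=4h/\sqrt{n\Delta}$. In both cases it is $O(\theta^jh/\sqrt n)$.
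\item \emph{A repeat at a dirty center.} There are at most $\chi$ dirty centers, and together they have at most $2\chi$ used entries in each register. The probability is at most
\[
4\chi^2/\Delta\le4\beta^2r\theta^2=4\beta^2\theta^jr^{j-1}(r\theta)^{2-j}\lesssim\beta^2\theta^jr^{j-1}.
\]
\end{enumerate}

To control the powers of $r$, follow the number of open entries at dirty centers. It starts and ends at zero. Steps of the first two types do not change it, an exceptional step raises it by at most $4$, and a step of the last type changes it by $2-2j$. Hence the sum of $j-1$ over steps of the last type is at most $2\chi$.

An even walk has $2h$ closings, so the label sequence has probability at most
\[
O(\beta^2)^{2h}\,\theta^{2h}\,\big(hr^2/\sqrt n\big)^\chi .
\]
Since $r\le n^{1/8}$, we have $hr^2/\sqrt n\le n^{-1/10}$. By \eqref{eq:absorb}, the probability is $O(r/\Delta)^h$. We conclude as in Lemma~\ref{lem:evennorm}.
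\end{proof}

\subsection{Proof of Proposition~\ref{prop:rad} for $\ell=2q+1$}
Write each $\ell$-set as its least element $i$ together with the remaining set $U$. Adding independent mean-zero terms for all other pairs $(i,U)$ can only increase the expected seminorm. It therefore suffices to treat $f=\sum_ix_ig_i$. By Cauchy--Schwarz for pseudo-expectations, $\|f\|_*^2\le k\|\sum_ig_i^2\|_*$. So it is enough to prove that $\E\|\sum_ig_i^2\|_*\lesssim pk^{\ell-1}N_r$. By Fact~\ref{fact:dec},
\[
\E\Big\|\sum_ig_i^2\Big\|_*\le\E\Big\|\sum_U\Big(\sum_i\xi_{iU}^2\Big)x^U\Big\|_*+4\,\E\Big\|\sum_ig_ig_i'\Big\|_* .
\]

\paragraph{The Diagonal Term.}
The coefficient $\sum_i\xi_{iU}^2$ has mean $np$ and variance at most $np$. Claim~\ref{claim:deg}, with $j=2q$ and $\pi(U)=\pE[x^U]/\binom k{2q}$, bounds this term by $O(npk^{\ell-1}+k^q\sqrt{pn^\ell})$. The first summand is acceptable because $n\le N_r$. So is the second, because
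\[
pk^{\ell-1}\ge N_r/n=(n/r)^{\ell/2-1}\ge r^{\ell-2}=n^\ell/N_r^2 .
\]

\paragraph{The Decoupled Term.}
Let $y=z\otimes z$. By \eqref{eq:kik}, $y^\top Ky=\kappa^2\sum_ig_ig_i'$ modulo the axioms, in degree $4s\le2\ell r$. Let $D_i(I)$ and $D_i'(I)$ count the nonzero entries $\xi_{iU}$ and $\xi'_{iU}$ with $U\supseteq I$, and put $D(I,I')=\sum_iD_i(I)D_i'(I')$. As in the even case,
\[
\pE[y^\top\Gamma y]\le\Delta+\binom sq^2\langle\pi,D\rangle,\qquad\pi(I,I')=\pE[x^Ix^{I'}]\Big/\binom kq^2 .
\]
Each $D(I,I')$ has mean $\bar D=nb^2$ and variance at most
\[
n\big((b+b^2)^2-b^4\big)=\bar D^2\Big(\frac1{nb^2}+\frac2{nb}\Big).
\]
By \eqref{eq:b}, $\sqrt n\,b\gtrsim r^{1/2-q}\tau^{2q+1}$. Since $r\le\tau$ and $r^q\le\sqrt n$, both $nb^2$ and $nb$ are $\Omega(\tau^{2q})$. Claim~\ref{claim:deg} with $j=2q$ gives $\E\|y^\top\Gamma y\|_*^2\lesssim\Delta^2$. Together with Lemma~\ref{lem:oddnorm} and $\Delta\asymp p^2n^\ell r^{2q}$, this yields
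\[
\E\Big\|\sum_ig_ig_i'\Big\|_*\le\kappa^{-2}\,\E\big[\|W\|\,\|y^\top\Gamma y\|_*\big]\lesssim(k/r)^{2q}\sqrt{r\Delta}\asymp pk^{\ell-1}N_r .\tag*{\qedsymbol}
\]

\section{Sum-of-Squares Lower Bounds under Deletions}
\begin{theorem}\label{thm:lower}
For every $\ell\ge2$ and $\eps>0$ there are $c,C>0$ with the following property. Suppose that
\[
n^{2/5}\le k\le n/C,\qquad\gamma\ge n^{-1/4},\qquad d^\star\ge C,\qquad\gamma pk^\ell\ge Cn .
\]
With probability at least $1-e^{-k}$, the hypergraph $H\sim\cH_0(n,\ell,p)$ has a $(k,\delta)$-corruption $H'\subseteq H$ such that:
\begin{itemize}
\item $\alpha(H')<k$;
\item for every positive integer $k'\le n^{1-\eps}k^\eps$, some $\pE\in\cS(k',\lceil cd^\star\rceil)$ vanishes on all multiples of $x^e$, $e\in H'$.
\end{itemize}
\end{theorem}

Let $w\ge3$ be one less than a power of two. The Hadamard code in $\{0,1\}^w$ has $w+1$ words, and the coordinates of a random word are pairwise independent and uniform. A \emph{random Hadamard constraint} requires a uniformly random tuple of $w$ distinct variables to lie in a uniformly random shift of this code.

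\begin{fact}[\cite{Tul09,KMOW17}]\label{fact:csp}
For fixed $w$ and $\Lambda>1$ there is a $c_1>0$ such that the following holds with probability $1-o_\nu(1)$. A system of $\Lambda\nu$ random Hadamard constraints on $\nu$ Boolean variables has a degree-$c_1\nu$ pseudo-expectation under which every constraint holds with pseudo-probability one.
\end{fact}

After halving $c_1$, Cauchy--Schwarz lets us assume that this pseudo-expectation vanishes on all multiples of the violation indicators.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We may assume that $\eps\le1/10$. Constants may now depend on $\eps$. Fix $w$ with $\log_2(2w+2)\le\eps(w-2)/2$, and set
\[
t=\Big\lceil\frac{\log_2(n/k)}{w-2}\Big\rceil,\qquad\nu=\Big\lfloor\frac{t^2}{240\log(1/\delta)}\Big\rfloor,\qquad Q=(w+1)^t .
\]
For large $C$, the number $t$ is large, $\nu\ge t$ and $\nu/t\asymp d^\star$. Moreover,
\begin{equation}\label{eq:params}
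n2^{(1-w)t}\le k2^{-t},\qquad2^tQ\le(n/k)^\eps,\qquad\nu\le n^{1/4}t^2\le k/(2^tQ).
\end{equation}

View a satisfying assignment of a constraint as a set of $w$ literals. Let $L$ be a fixed set of $\nu$ of the $2\nu$ literals. A random satisfying assignment of a random constraint lies in $L$ with probability at most $(1+o_\nu(1))2^{-w}$. Take $\Lambda$ to be a large constant, and apply Hoeffding's inequality with a union bound over the at most $4^\nu$ sets $L$. We obtain a system as in Fact~\ref{fact:csp} in which every such $L$ contains at most a $2^{1-w}$ fraction of the pairs (constraint, satisfying assignment).

\begin{construction}
Sample $\lceil n/Q\rceil$ independent uniform $t$-tuples of constraints. Each tuple gives a \emph{cloud} of $Q$ vertices, one for each way of choosing a satisfying assignment for each of its $t$ constraints. Discard vertices from the last cloud to leave exactly $n$. Let $L_v$ be the union of the assignments chosen by $v$. Call $u$ and $v$ \emph{compatible} if no literal in $L_u$ has its negation in $L_v$. Obtain $H'$ from $H$ by deleting every edge whose vertices are pairwise compatible.
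\end{construction}

For fixed $L$, the number of $v$ with $L_v\subseteq L$ is a sum of independent variables in $[0,Q]$. By \eqref{eq:params}, its mean is at most $2k2^{-t}$. By the Chernoff bound, it exceeds $12k2^{-t}$ with probability at most $2^{-12k/(2^tQ)}<4^{-\nu}$. We can therefore fix the clouds, independently of $H$, so that
\begin{equation}\label{eq:few}
|\{v:L_v\subseteq L\}|\le k2^{-t/2}\qquad\text{for every set $L$ of $\nu$ literals.}
\end{equation}

\paragraph{Every $k$-Set Has Few Compatible Pairs.}
Fix a $k$-set $S$, and let $\sigma$ be the fraction of compatible pairs in $S\times S$. Draw $u_1,\dots,u_m,v_1,\dots,v_m$ independently from $S$, where $m=\lceil12\nu/t\rceil\le13\nu/t$. By two applications of Jensen's inequality, all pairs $(u_i,v_j)$ are compatible with probability at least $\sigma^{m^2}$.

In that event, $\bigcup_iL_{u_i}$ is disjoint from the negation of $\bigcup_jL_{v_j}$, so one of the two unions has at most $\nu$ literals. By \eqref{eq:few},
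\[
\sigma^{m^2}\le2\cdot4^\nu\cdot2^{-tm/2}\le2^{-tm/4},\qquad\text{and hence}\qquad\sigma\le2^{-t^2/(52\nu)}\le\delta^3 .
\]
Let $\sigma'$ be the fraction of $\ell$-subsets of $S$ that are pairwise compatible. Since $\gamma\ge1/k$, we have $\sigma'\le\sigma k/(k-1)\le\delta^2$.

\paragraph{The Deletions Respect the Budget.}
Let $Z_S=\delta\,e_H(S)-e_{H\setminus H'}(S)$. It is a sum of independent terms bounded by $1$, with mean $(\delta-\sigma')B\ge\delta\gamma B$. Its variance is at most
\[
\big(\delta^2(1-\sigma')+\gamma^2\sigma'\big)B=\big(\delta(\delta-\sigma')+\gamma\sigma'\big)B\le2\,\E Z_S .
\]
Bernstein's inequality gives $\Pr[Z_S\le0]\le\exp(-\delta\gamma B/5)$. Since $d^\star\ge2$, we have $\delta\ge\sqrt{k/n}$, and so $\delta\gamma B\gtrsim C\sqrt{nk}\gtrsim Ck\log(en/k)$. With probability at least $1-e^{-k}$, therefore, $Z_S>0$ for every $k$-set $S$. Then $H'$ is a $(k,\delta)$-corruption and every $k$-set keeps an edge.

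\paragraph{The Pseudo-expectation.}
By \eqref{eq:params}, there are at least $n/(2Q)\ge n^{1-\eps}k^\eps$ full clouds. Choose $k'$ of them. For $v$ in a chosen cloud, substitute for $x_v$ the indicator that all literals of $L_v$ are true. This is a polynomial of degree at most $wt$ in the CSP variables. Substitute $0$ for every other $x_v$.

Modulo the Boolean axioms and the constraints of the CSP, we have $x_v^2=x_v$, and each chosen cloud sums to $1$. Thus $X=k'$. Every edge $e\in H'$ contains an incompatible pair, so $x^e=0$. The pseudo-expectation of Fact~\ref{fact:csp} therefore induces the required one, of degree $\lfloor c_1\nu/(wt)\rfloor\gtrsim d^\star$.
\end{proof}

\end{document}
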